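# Global Exponential Stabilization of Formations Without Communication or a Common Orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider agents in $\mathbb R^d$ that must reach a prescribed shape. Each agent measures the relative positions of its neighbors in its own frame. The frames are unknown and misaligned, and there is neither a communication network nor a common clock. For every strongly connected sensing graph and every full-dimensional target, we prove that a robust globally stabilizing controller exists if and only if the local views of the agents determine the shape, both globally and infinitesimally. Under this condition we construct a locally Lipschitz dynamic controller that converges exponentially from every initial condition and is input-to-state stable with respect to measurement errors. The condition holds for every infinitesimally rigid framework in every dimension, and for every connected undirected framework in the plane with nonzero edge lengths. The design replaces the unknown attitudes by unconstrained auxiliary basis vectors, which the agents convey through motions that vanish with the formation error.

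## I. Introduction

Bringing a group of vehicles into a prescribed shape is a basic task of cooperative control. When the vehicles share an orientation, it reduces to linear consensus. Without a compass, each vehicle knows the displacements of its neighbors only in its own frame, and the problem becomes nonlinear [1]. The usual gradient laws stabilize an infinitesimally rigid target locally [2], but they can also converge to incorrect shapes. This paper determines when these measurements suffice for global stabilization.

### A. Motivation and Prior Literature

Belabbas [3] asked how sparse the information structure of a formation can be if stabilization in the large is to remain possible. He showed that the directed four-agent "two-cycles" formation cannot be robustly stabilized in the large by memoryless laws with local knowledge of the target [4]. Chen, Belabbas and Başar [5] solved the problem for triangulated planar graphs and recorded the case of a general rigid graph as open.

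Other global results need a special graph or additional resources. Complex Laplacians apply to planar formations on 2-rooted graphs [6], and affine formation control needs universal rigidity or $(d+1)$-rootedness [7]. In three dimensions, almost global convergence is known for acyclic graphs assembled from tetrahedra [8]. Orientation estimation [9] relies on communication. Most recently, Zhao, Wu and Garcia de Marina [10] obtained almost global convergence on every connected graph in the plane, with scalars exchanged between neighbors.

For general graphs in higher dimension, weak rigidity [11] gives local stability, and almost global stability for $d+1$ agents. Clique rigidity [12] describes when a clique-based gradient design can encode the target. Theran, Zelazo, Dewar and Schulze [13] characterize local stability under directed sensing.

Our starting point comes from inertial navigation. Wang, Berkane and Tayebi [14] represent an unknown attitude by auxiliary basis vectors that are not required to be orthonormal, so that the known geometry enters the errors linearly. Such vectors have a further advantage here: unlike a rotation matrix, they can shrink to zero. An orientation can therefore be conveyed by motions that die out as the shape is reached.

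We combine this idea with several known ones. Signalling through the plant is classical in decentralized control [15], and communication by movement has been studied for robots [16]. Error-dependent perturbations were used for planar rigid formations in [17] and for local range-based control in [18]. Residuals based on a best-fitting rotation appear in [12], and neighborhood affine rigidity is studied in [19].

### B. Contributions and Organization of the Paper

The contributions are as follows.

1) We give a necessary and sufficient condition for robust global shape stabilization, in every dimension and on every strongly connected directed graph.

2) Under this condition, we obtain exponential convergence from all initial conditions. In comparison with [10], the communication is removed, the convergence is global, and the dimension is arbitrary.

3) We prove that infinitesimal rigidity implies neighborhood affine rigidity. Consequently, every infinitesimally rigid formation is globally stabilizable, with no assumption of genericity, triangulation or global rigidity.

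4) For infinitesimally rigid formations with a common clock, we give a controller that is affine and time-periodic.

Our controllers have internal states and are designed offline from the graph and the target. The version of the problem restricted to memoryless laws, as in [4], [5], is not decided here.

Section II fixes the notation and Section III states the problem. Section IV contains the controller, its stability analysis and the characterization. Section V presents the linear design. The proofs are collected in the Appendix.

## II. Preliminary Material

### A. Notations and Definitions

Let $d\ge2$. We write $\|\cdot\|$ for the Euclidean norm of a vector, a matrix or a tuple of matrices, and $\langle X,Y\rangle=\operatorname{tr}(X^\top Y)$ for real matrices. The standard basis vectors are $e_i$, the all-ones vector is $\mathbf 1$, and the imaginary unit is $\iota$. The rotation group is $SO(d)$, and $\mathfrak{so}(d)$ is the space of skew-symmetric matrices.

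Let $\mathcal G$ be a loopless directed graph on $\{1,\dots,n\}$. The set $\mathcal N_i$, of size $n_i$, consists of the agents that $i$ senses. The graph is undirected if $j\in\mathcal N_i$ implies $i\in\mathcal N_j$. A configuration is a matrix $p=[p_1,\dots,p_n]\in\mathbb R^{d\times n}$. Let $T_i\in\mathbb R^{n\times n_i}$ have the columns $e_j-e_i$, $j\in\mathcal N_i$. We call $pT_i$ the *view* of agent $i$.

For a target configuration $q$, put $q_{ij}=q_j-q_i$, $D_i=qT_i$, and
$$\mathcal T=\{Qq+c\mathbf 1^\top: Q\in SO(d),\ c\in\mathbb R^d\},\qquad \mathcal M_i=\{QD_i:Q\in SO(d)\}.$$

**Definition 1.** The framework $(\mathcal G,q)$ is *view rigid* if the following hold for every $p\in\mathbb R^{d\times n}$.

- (V1) If $pT_i\in\mathcal M_i$ for all $i$, then $p\in\mathcal T$.
- (V2) If $pT_i\in\mathfrak{so}(d)D_i$ for all $i$, then $p=\Omega q+c\mathbf 1^\top$ for some $\Omega\in\mathfrak{so}(d)$ and $c\in\mathbb R^d$.

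These conditions are oriented, directed relatives of global and infinitesimal weak rigidity [11].

**Definition 2.** Let $\mathcal G$ be undirected. A *flex* is a family $g_i\in\mathbb R^d$ with $(g_j-g_i)^\top q_{ij}=0$ on every edge. The framework is *infinitesimally rigid* if every flex has the form $g_i=\Omega q_i+c$ with $\Omega\in\mathfrak{so}(d)$. It is *neighborhood affinely rigid* if $pT_i\in\mathbb R^{d\times d}D_i$ for all $i$ implies $p=Aq+c\mathbf 1^\top$ for some $A$ and $c$.

Each $\mathcal M_i$ is an orbit of a compact group, hence a compact embedded submanifold. By the tubular neighborhood theorem, there is $\rho>0$ such that the nearest-point map $\Pi_i$ onto $\mathcal M_i$ is well defined and smooth where $\operatorname{dist}(\cdot,\mathcal M_i)<3\rho$. Its differential at $D_i$ is the orthogonal projection onto $\mathfrak{so}(d)D_i$.

## III. Problem Formulation

### A. Kinematic Model

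Agent $i$ has a constant, unknown attitude $R_i\in SO(d)$. It commands its velocity $u_i$ and takes its measurements in its own frame:
$$\dot p_i=R_iu_i,\qquad y_{ij}=R_i^\top(p_j-p_i)+\nu_{ij},\quad j\in\mathcal N_i. \tag{1}$$
The measurement error $\nu=(\nu_{ij})$ is bounded and measurable, and $\|\nu\|_\infty=\sup_t\|\nu(t)\|$. The matrix with columns $y_{ij}$, $j\in\mathcal N_i$, is denoted by $Y_i$.

**Assumption 1.** The graph $\mathcal G$ is strongly connected, and $q_1,\dots,q_n$ affinely span $\mathbb R^d$.

### B. Stabilization Problem

An *admissible controller* has the form
$$\dot z_i=f_i(z_i,Y_i),\qquad u_i=k_i(z_i,Y_i). \tag{2}$$
The maps $f_i,k_i$ are locally Lipschitz. They may depend on $(\mathcal G,q)$ but not on the attitudes. The joint state $z$ ranges over a nonempty closed subset $\mathcal Z$ of a Euclidean space that is forward invariant for all inputs. This allows phases on the unit circle, whether independent or synchronized.

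**Definition 3.** An admissible controller is a *robust global stabilizer* if there is $\gamma_0>0$ such that, for all attitudes, initial conditions and $\nu$, the solution exists on $[0,\infty)$ and satisfies the following.

- (S1) If $\nu=0$, then $z$ is bounded and $p(t)$ converges to a point of $\mathcal T$.
- (S2) $\limsup_{t\to\infty}\operatorname{dist}(p(t),\mathcal T)\le\gamma_0\|\nu\|_\infty$.

### C. Objectives

We have three aims:

1) to characterize the frameworks that admit a robust global stabilizer;
2) to construct an exponentially convergent stabilizer for each of them;
3) to verify the characterization on the standard classes of formations.

## IV. A Nonlinear Controller Using Local Relative Positions

### A. Controller Design

Label the agents so that $D_1$ has the largest rank among the $D_i$. The frame of agent 1 will fix the final orientation. This agent needs no additional sensor.

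*1) Residuals.* Let $\chi(s)=\max\{0,\min\{1,2-s/\rho\}\}$, and define
$$\begin{aligned}a_1(Y)&=\|Y-D_1\|,& r_1(Y)&=Y-D_1,\\ a_k(Y)&=\operatorname{dist}(Y,\mathcal M_k),& r_k(Y)&=\chi(a_k(Y))\,(Y-\Pi_k(Y)),\quad k\ge2,\end{aligned}\tag{3}$$
where $r_k(Y)=0$ if $k\ge2$ and $a_k(Y)\ge2\rho$. Put $h_k(Y)=[r_k(Y),\,a_k(Y)e_1]$. These maps are globally Lipschitz and vanish at $D_k$. For $k\ge2$ and $Q\in SO(d)$, one has $a_k(QY)=a_k(Y)$ and $r_k(QY)=Qr_k(Y)$.

*2) Registers and auxiliary basis vectors.* For every $k$, agent $i$ keeps a copy $M_i^k=[L_i^k,b_i^k]\in\mathbb R^{d\times(n_k+1)}$ of $h_k$, with last column $b_i^k$. It also keeps $d$ auxiliary basis vectors, the columns of an unconstrained matrix $E_i\in\mathbb R^{d\times d}$. Set
$$m_i=[M_i^1,\dots,M_i^n,E_i]\in\mathbb R^{d\times K},\qquad \hat a_i=\Big(\sum_k\|b_i^k\|^2\Big)^{1/2}.$$
For $j\in\mathcal N_i$, agent $i$ will infer $m_j$ from the motion of $j$. The estimate, expressed in frame $i$, is $\hat m_{ij}=[\hat M_{ij}^1,\dots,\hat M_{ij}^n,\hat E_{ij}]$.

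For $k\ne i$, let $\pi(i,k)\in\mathcal N_i$ be the next vertex on a fixed shortest path from $i$ to $k$. The registers obey
$$\begin{aligned}\dot M_i^i&=-M_i^i+h_i(Y_i),&\dot M_i^k&=-M_i^k+\hat M^k_{i,\pi(i,k)}\quad(k\ne i),\\ \dot E_1&=-E_1+\hat a_1I_d,&\dot E_i&=-E_i+\hat E_{i,\pi(i,1)}\quad(i\ne1).\end{aligned}\tag{4}$$

Cover the edges of $\mathcal G$ by finitely many directed cycles, and let $w_{ij}>0$ count the cycles that use the edge $(i,j)$. The slow part of the velocity is
$$v_i=-\eta\sum_kL_i^kT_k^\top e_i+\eta\kappa\sum_{j\in\mathcal N_i}w_{ij}\frac{\hat a_iy_{ij}-E_iq_{ij}}{1+\hat a_i}, \tag{5}$$
with gains $\eta,\kappa>0$.

*3) Signalling.* Let $\Lambda=\operatorname{diag}(1,\dots,K+2)$ and $\varepsilon>0$. Agent $i$ has a phase $\theta_i$ on the circle and an offset $s_i\in\mathbb R^d$. It applies
$$\begin{aligned}V_i&=\big[\|m_i\|e_1,\ \|m_i\|e_1,\ m_i\big]\exp(\iota\theta_i\Lambda),&\varepsilon\dot\theta_i&=1,\\ \varepsilon\dot s_i&=-s_i+\operatorname{Re}\big(V_i(I+\iota\Lambda)\mathbf 1\big),&u_i&=v_i+\sqrt\varepsilon\,\dot s_i.\end{aligned}\tag{6}$$
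For each $j\in\mathcal N_i$, it runs an observer with states $c_{ij}\in\mathbb R^d$ and $\hat V_{ij}\in\mathbb C^{d\times(K+2)}$:
$$\begin{aligned}\sigma_{ij}&=(y_{ij}-c_{ij})/\sqrt\varepsilon+s_i-\operatorname{Re}(\hat V_{ij}\mathbf 1),\\ \sqrt\varepsilon\,\dot c_{ij}&=\sigma_{ij},\qquad \varepsilon\dot{\hat V}_{ij}=\iota\hat V_{ij}\Lambda+\sigma_{ij}\mathbf 1^\top,\qquad \hat m_{ij}=\mathcal D(\hat V_{ij}).\end{aligned}\tag{7}$$
The decoder is given by $\mathcal D(0)=0$ and, for $V\ne0$, by
$$\mathcal D(V)e_l=\operatorname{Re}\big(\bar\zeta^{\,l+2}\,Ve_{l+2}\big),\quad l=1,\dots,K,\qquad \zeta=\frac{3(Ve_1)^*(Ve_2)}{\|V\|^2}.$$

The map $\mathcal D$ is positively homogeneous of degree one and smooth away from zero, so it is globally Lipschitz. The number $\zeta$ is unchanged when $V$ is multiplied on the left by a rotation, and it equals $e^{\iota\theta_j}$ at $V=V_j$. Hence $\mathcal D(QV)=Q\mathcal D(V)$ for $Q\in SO(d)$, and $\mathcal D(V_j)=m_j$. It follows that
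$$\|R_i\hat m_{ij}-R_jm_j\|\le\operatorname{Lip}(\mathcal D)\,\|R_i\hat V_{ij}-R_jV_j\|. \tag{8}$$
The controller (3)–(7) is admissible.

**Remark 1.** A displacement commanded in frame $j$ is measured in frame $i$. The sensor therefore performs the unknown change of frame in (8). The first two columns of $V_j$ reveal the sender's phase, so no common clock is needed.

### B. Error Dynamics and Stability Analysis

Let $J=I_n-\mathbf 1\mathbf 1^\top/n$, and define
$$\tilde p=(p-R_1q)J,\qquad \tilde z=\big(\tilde p,\ (m_i),\ (s_i),\ (\hat V_{ij}),\ (R_ic_{ij}-R_1q_{ij})\big).$$
Replacing $(p,R_i)$ by $(R_1^\top p,R_1^\top R_i)$ changes neither the measurements nor $\|\tilde z\|$. We therefore take $R_1=I_d$ in the stability analysis. Then $pT_k=D_k+\tilde pT_k$.

The total residual is $a(p)=\big(\sum_ka_k(pT_k)^2\big)^{1/2}$. When the registers have settled, $R_iE_i=a(p)I_d$, and the slow motion is $\dot p=\eta F(p)$, where $F$ has the columns
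$$F_i(p)=-\sum_kr_k(pT_k)T_k^\top e_i+\kappa\frac{a(p)}{1+a(p)}\sum_{j\in\mathcal N_i}w_{ij}(\tilde p_j-\tilde p_i). \tag{9}$$

**Lemma 1.** Let Assumption 1 hold and let $(\mathcal G,q)$ be view rigid. Then $\operatorname{rank}D_1=d$, and there is $\gamma>0$ such that $\|\tilde p\|\le\gamma a(p)$ for all $p$.

*Proof.* Given in Appendix A.

**Lemma 2.** Under the same hypotheses, for every sufficiently large $\kappa$ there are $c_F,C_F>0$ such that, for all $p$,
$$\langle\tilde p,F(p)\rangle\le-c_F\|\tilde p\|^2,\qquad \|F(p)\|\le C_F\|\tilde p\|. \tag{10}$$

*Proof.* Given in Appendix B.

The first term of (9) provides the exponential rate near the target. The second is the consensus law that a common compass would permit, multiplied by a gain that vanishes at the target. It is the contribution of the auxiliary basis vectors, and it removes all undesired equilibria.

**Theorem 1.** Let Assumption 1 hold and let $(\mathcal G,q)$ be view rigid. Choose $\kappa$ sufficiently large, then $\eta$ sufficiently small, and then $\varepsilon,\delta>0$ sufficiently small. Allow the clocks to drift, $\varepsilon\dot\theta_i=1+\delta_i(t)$, with $\delta_i$ measurable and $|\delta_i|\le\delta$. There are $C,\lambda>0$ such that, for all attitudes and initial conditions, the solution of (1), (3)–(7) exists on $[0,\infty)$ and has the following properties.

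i) For all $t\ge0$,
$$\operatorname{dist}(p(t),\mathcal T)\le\|\tilde z(t)\|\le Ce^{-\lambda t}\|\tilde z(0)\|+C\|\nu\|_\infty.$$

ii) If $\nu=0$, then $u(t)\to0$ and $p(t)\to R_1q+c\mathbf 1^\top$ exponentially, for some $c\in\mathbb R^d$.

iii) Suppose that $\nu=0$, that $m_i,s_i,\hat V_{ij}$ start at zero, that $c_{ij}(0)=y_{ij}(0)$, and that $R_1D_1$ is a point of $\mathcal M_1$ nearest to $p(0)T_1$. Then
$$\operatorname{dist}(p(t),\mathcal T)\le Ce^{-\lambda t}\operatorname{dist}(p(0),\mathcal T).$$

*Proof.* Given in Appendix C.

**Remark 2.** Agent 1 can always arrange the last hypothesis of iii). At time zero it finds a rotation $Q$ minimizing $\|Y_1(0)-QD_1\|$ and adopts $R_1Q$ as its frame. A formation that already has the correct shape then stays at rest, whatever its orientation.

### C. Rigidity Analysis

No admissible controller can work under a weaker hypothesis than that of Theorem 1.

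**Theorem 2.** Under Assumption 1, a robust global stabilizer exists if and only if $(\mathcal G,q)$ is view rigid.

*Proof.* Given in Appendix D.

To verify view rigidity, we again replace each local rotation by $d$ free vectors. Such a relaxation can introduce spurious solutions. In [14], for example, it leads to stronger observability conditions. The next lemma shows that for an infinitesimally rigid framework it introduces only the global affine maps.

**Lemma 3.** Every infinitesimally rigid undirected framework is neighborhood affinely rigid.

*Proof.* Given in Appendix E.

**Proposition 1.** Under Assumption 1, the framework is view rigid in each of the following cases.

- (a) $\mathcal G$ is undirected and $(\mathcal G,q)$ is infinitesimally rigid.
- (b) $\mathcal G$ is undirected and $(d+1)$-vertex-connected, and $q$ is generic, meaning that its coordinates are algebraically independent over $\mathbb Q$.
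- (c) $d=2$, $\mathcal G$ is undirected, and $q_{ij}\ne0$ on every edge.
- (d) $d=2$, $\mathcal G$ is the two-cycles graph, with $\mathcal N_1=\{2,4\}$, $\mathcal N_2=\mathcal N_4=\{3\}$ and $\mathcal N_3=\{1\}$, and $q_1,q_2,q_4$ are not collinear.

*Proof.* Given in Appendix F.

**Remark 3.** Case (a) includes two generic octahedra glued along a face in $\mathbb R^3$. This graph contains no tetrahedron and is neither 4-connected nor globally rigid. Case (d) is consistent with [4], since our controller has memory and knows the target.

**Remark 4.** Case (c) does not extend to $\mathbb R^3$. Suppose that an edge is a bridge and that each side has a target point off the line of that edge. Rotating one side about this line violates (V1), so no robust global stabilizer exists.

## V. A Linear Controller for Infinitesimally Rigid Formations

For infinitesimally rigid frameworks, Lemma 3 allows us to remove the rotations from the residuals altogether. Agent $k\ge2$ fits auxiliary basis vectors to its view by least squares, as the columns of $Y_kD_k^+$, where $D_k^+$ is the pseudoinverse. The residuals become
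$$r_1(Y)=Y-D_1,\qquad r_k(Y)=Y-(YD_k^+)D_k,\quad k\ge2. \tag{11}$$

Suppose that the agents share a phase $\theta$ with $\varepsilon\dot\theta=1$, and put $\Lambda_i=\operatorname{diag}(1,\dots,n_i)$. Replace the registers, the slow velocity and the transmitted amplitudes by
$$\begin{aligned}\dot L_i^i&=-L_i^i+r_i(Y_i),&\dot L_i^j&=-L_i^j+\operatorname{Re}\big(\hat V_{ij}\exp(-\iota\theta\Lambda_j)\big),\quad j\in\mathcal N_i,\\ V_i&=L_i^i\exp(\iota\theta\Lambda_i),&v_i&=-\eta\sum_{k\in\mathcal N_i\cup\{i\}}L_i^kT_k^\top e_i.\end{aligned}\tag{12}$$
Keep the equations for $s_i,u_i$ in (6), with $\Lambda_i$ in place of $\Lambda$. Keep those for $\sigma_{ij},c_{ij},\hat V_{ij}$ in (7), with $\Lambda_j$ in place of $\Lambda$. The controller is now affine in its state and input, with periodic coefficients. No register is relayed beyond one hop.

**Theorem 3.** Let Assumption 1 hold, with $\mathcal G$ undirected and $(\mathcal G,q)$ infinitesimally rigid. For sufficiently small $\eta$, and then sufficiently small $\varepsilon$, this controller satisfies items i) and ii) of Theorem 1, with the registers $L_i^k$ in place of $m_i$ in $\tilde z$.

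*Proof.* Given in Appendix G.

## VI. Conclusion

On a strongly connected sensing graph, view rigidity is exactly the condition for robust global stabilization of a full-dimensional shape from relative positions in unknown local frames. It holds for all infinitesimally rigid frameworks, and it yields exponential convergence without communication or synchronized clocks.

The gains depend on the framework and have not been optimized. Collision avoidance, higher-order vehicle models, and graphs that are not strongly connected are outside the scope of these results.

## Appendix

### A. Proof of Lemma 1

Suppose that every $D_i$ has rank less than $d$. Let $S$ be a reflection, and let $S_i$ be a reflection fixing the columns of $D_i$. Then $SqT_i=SS_iD_i\in\mathcal M_i$. By (V1), $Sq=Qq+c\mathbf 1^\top$ with $Q\in SO(d)$. Since $q$ affinely spans $\mathbb R^d$, this gives $S=Q$, which is impossible. Hence $\operatorname{rank}D_1=d$.

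Let $P_1$ be the identity. For $k\ge2$, let $P_k$ be the orthogonal projection onto $(\mathfrak{so}(d)D_k)^\perp$. As $H\to0$,
$$r_k(D_k+H)=P_k(H)+O(\|H\|^2),\qquad a_k(D_k+H)=\|P_k(H)\|+O(\|H\|^2). \tag{13}$$

If the asserted bound fails, there are configurations $p^l$ with $\tilde p^l\ne0$ and $a(p^l)/\|\tilde p^l\|\to0$. We have $\|\tilde pT_k\|\le a_k(pT_k)+2\|D_k\|$. By connectivity, $\|\tilde p\|$ is at most a constant times $\sum_k\|\tilde pT_k\|$. Thus $\|\tilde p\|\le C(1+a(p))$, and the sequence $\tilde p^l$ is bounded.

Pass to a subsequence with limit $\tilde p^\infty$. Then $a(q+\tilde p^\infty)=0$. By (V1), $q+\tilde p^\infty=Qq+c\mathbf 1^\top$, and $a_1=0$ gives $QD_1=D_1$. Hence $Q=I_d$ and $\tilde p^\infty=\tilde p^\infty J=0$.

Along a further subsequence, $\tilde p^l/\|\tilde p^l\|\to X$, where $\|X\|=1$ and $XJ=X$. By (13), $XT_1=0$ and $XT_k\in\mathfrak{so}(d)D_k$ for all $k$. Condition (V2) gives $X=\Omega q+c\mathbf 1^\top$ with $\Omega D_1=0$. Thus $\Omega=0$ and $X=XJ=0$, a contradiction. ∎

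### B. Proof of Lemma 2

At each vertex, the total incoming weight equals the total outgoing weight. Therefore
$$\sum_i\sum_{j\in\mathcal N_i}w_{ij}\tilde p_i^\top(\tilde p_j-\tilde p_i)=-\frac12\sum_i\sum_{j\in\mathcal N_i}w_{ij}\|\tilde p_j-\tilde p_i\|^2\le-c_w\|\tilde p\|^2,$$
where $c_w>0$ by connectivity and $\tilde p\mathbf 1=0$. With $\Gamma(p)=\sum_k\langle\tilde pT_k,r_k(pT_k)\rangle$, we obtain
$$\langle\tilde p,F(p)\rangle\le-\Gamma(p)-\kappa c_w\frac{a(p)}{1+a(p)}\|\tilde p\|^2.$$

By (13), $\Gamma(p)=a(p)^2+O(\|\tilde p\|^3)$. Lemma 1 then gives $\rho_0>0$, independent of $\kappa$, such that $\Gamma(p)\ge\|\tilde p\|^2/(2\gamma^2)$ whenever $\|\tilde p\|\le\rho_0$.

Since $r_k$ is globally Lipschitz and vanishes at $D_k$, we have $|\Gamma(p)|\le C_0\|\tilde p\|^2$ everywhere. For $\|\tilde p\|\ge\rho_0$, Lemma 1 gives $a/(1+a)\ge\rho_0/(\gamma+\rho_0)$. The first inequality of (10) follows once $\kappa c_w\rho_0/(\gamma+\rho_0)>C_0$. The second follows from the Lipschitz bounds and $a/(1+a)\le1$. ∎

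### C. Proof of Theorem 1

Take $R_1=I_d$, fix $\kappa$ as in Lemma 2, and assume $\eta,\varepsilon,\delta\le1$. Constants denoted by $C$ never depend on the attitudes, the initial conditions or $\nu$. They are independent of $\eta$ until it is fixed in Step 3, and of $\varepsilon,\delta$ until these are fixed in Step 4.

We work on the maximal interval of existence. All signals that we differentiate are locally absolutely continuous, and differential inequalities hold almost everywhere. This also applies to their norms, whose derivatives vanish almost everywhere on their zero sets.

*Step 1: Coordinates.* Let $x_i=p_i-\sqrt\varepsilon R_is_i$ and $\tilde x=(x-q)J$. Then $\dot x_i=R_iv_i$ and
$$R_iy_{ij}=x_j-x_i+\mu_{ij},\qquad \mu_{ij}=\sqrt\varepsilon(R_js_j-R_is_i)+R_i\nu_{ij}. \tag{14}$$
Define the register errors
$$\tilde M_i^k=R_iM_i^k-\bar h_k(xT_k),\qquad \tilde E_i=R_iE_i-a(x)I_d,$$
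where $\bar h_k(Z)=R_kh_k(R_k^\top Z)=[r_k(Z),\,a_k(Z)R_ke_1]$. Define the signalling errors
$$\tilde s_j=R_j\big(s_j-\operatorname{Re}(V_j\mathbf 1)\big),\quad \tilde c_{ij}=\frac{R_ic_{ij}-(x_j-x_i)}{\sqrt\varepsilon},\quad \tilde V_{ij}=R_i\hat V_{ij}-R_jV_j,$$
and collect them in a real vector $\xi$. Since $\|V_j\|=\sqrt3\|m_j\|$,
$$\|s\|\le C(\|m\|+\|\xi\|),\qquad \|\mu\|\le C\sqrt\varepsilon(\|m\|+\|\xi\|)+\|\nu\|. \tag{15}$$

*Step 2: Signalling errors.* Put $\Delta_j=\varepsilon\dot V_j-\iota V_j\Lambda$. From (6), with drifting clocks,
$$\|\Delta_j\|\le C(\varepsilon\|\dot m_j\|+\delta\|m_j\|).$$
Substituting (14) into (7) and using (6) gives
$$\begin{aligned}R_i\sigma_{ij}&=-\tilde c_{ij}-\operatorname{Re}(\tilde V_{ij}\mathbf 1)+\tilde s_j+R_i\nu_{ij}/\sqrt\varepsilon,\\ \varepsilon\dot{\tilde s}_j&=-\tilde s_j-R_j\operatorname{Re}(\Delta_j\mathbf 1),\\ \varepsilon\dot{\tilde c}_{ij}&=R_i\sigma_{ij}-\sqrt\varepsilon(\dot x_j-\dot x_i),\\ \varepsilon\dot{\tilde V}_{ij}&=\iota\tilde V_{ij}\Lambda+R_i\sigma_{ij}\mathbf 1^\top-R_j\Delta_j.\end{aligned}$$
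Without the terms in $\Delta$, $\dot x$ and $\nu$, this system is $\varepsilon\dot\xi=\mathcal A\xi$. The constant matrix $\mathcal A$ does not depend on the gains or the attitudes.

We claim that $\mathcal A$ is Hurwitz. By the triangular structure, it suffices to consider one edge with $\tilde s_j=0$. In the time $\tau=t/\varepsilon$,
$$\frac{d}{d\tau}\big(\|\tilde c\|^2+\|\tilde V\|^2\big)=-2\|\tilde c+\operatorname{Re}(\tilde V\mathbf 1)\|^2.$$
If the right side vanishes identically, then $\tilde c$ is constant and $\tilde V(\tau)=\tilde V(0)\exp(\iota\tau\Lambda)$. The trigonometric polynomial $\tilde c+\operatorname{Re}(\tilde V(\tau)\mathbf 1)$ is then zero. Its frequencies $0,1,\dots,K+2$ are distinct, so $\tilde c=0$ and $\tilde V=0$. LaSalle's principle proves the claim.

Let $P>0$ solve $\mathcal A^\top P+P\mathcal A=-I$, and set $U=(\xi^\top P\xi)^{1/2}$. For a constant $c_0>0$,
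$$\varepsilon\dot U\le-c_0U+C\big(\varepsilon\|\dot m\|+\delta\|m\|+\sqrt\varepsilon\|\dot x\|+\|\nu\|/\sqrt\varepsilon\big). \tag{16}$$

*Step 3: Registers and positions.* The reverse triangle inequality gives
$$|\hat a_i-a(x)|\le\sum_k\|\tilde M_i^k\|. \tag{17}$$
The maps $\bar h_k$ and $a$ are globally Lipschitz. By (4), (8) and (14), the following equations hold up to additive terms of norm at most $C(\|\mu\|+\|\xi\|+\|\dot x\|)$:
$$\begin{aligned}\dot{\tilde M}_i^i&=-\tilde M_i^i,&\dot{\tilde M}_i^k&=-\tilde M_i^k+\tilde M^k_{\pi(i,k)}\quad(k\ne i),\\ \dot{\tilde E}_1&=-\tilde E_1+(\hat a_1-a(x))I_d,&\dot{\tilde E}_i&=-\tilde E_i+\tilde E_{\pi(i,1)}\quad(i\ne1).\end{aligned}$$

List the $\tilde M_i^k$ by increasing graph distance from $i$ to $k$. Then list the $\tilde E_i$ by increasing distance from $i$ to 1. Let $B_1,B_2,\dots$ be their norms in this order. By (17),
$$\dot B_l\le-B_l+\sqrt d\sum_{l'<l}B_{l'}+C(\|\mu\|+\|\xi\|+\|\dot x\|).$$
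Take $\beta=1/(1+2\sqrt d)$, so that $\sqrt d\,\beta/(1-\beta)=1/2$. The sum $B=\sum_l\beta^lB_l$ satisfies
$$\dot B\le-B/2+C(\|\mu\|+\|\xi\|+\|\dot x\|). \tag{18}$$

Next we compare (5) with (9). Write $a=a(x)$ and $\tilde x_{ij}=\tilde x_j-\tilde x_i$. Since $R_iy_{ij}=q_{ij}+\tilde x_{ij}+\mu_{ij}$,
$$R_i\frac{\hat a_iy_{ij}-E_iq_{ij}}{1+\hat a_i}-\frac{a\,\tilde x_{ij}}{1+a}=\frac{\hat a_i\mu_{ij}+(\hat a_i-a)q_{ij}-\tilde E_iq_{ij}}{1+\hat a_i}+\frac{(\hat a_i-a)\tilde x_{ij}}{(1+\hat a_i)(1+a)}.$$
Lemma 1 gives $\|\tilde x_{ij}\|/(1+a)\le2\gamma$. By (17) and $\hat a_i\ge0$, the right side therefore has norm at most $C(B+\|\mu\|)$ on the whole state space. Also, $\|R_iL_i^k-r_k(xT_k)\|\le CB$. Hence
$$\|\dot x-\eta F(x)\|\le C\eta(B+\|\mu\|). \tag{19}$$
Together with (10), this yields
$$\frac{d}{dt}\|\tilde x\|\le-\eta c_F\|\tilde x\|+C\eta(B+\|\mu\|),\qquad \|\dot x\|\le C\eta(\|\tilde x\|+B+\|\mu\|).$$
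For $W=\|\tilde x\|+\sqrt\eta B$, it follows from (18) that
$$\dot W\le-(c_F\eta-C\eta^{3/2})\|\tilde x\|-(\sqrt\eta/2-C\eta)B+C(\|\mu\|+\|\xi\|).$$
Fix $\eta$ so small that both bracketed coefficients are positive. Then, for some $\lambda_0>0$,
$$\dot W\le-\lambda_0W+C(\|\mu\|+\|\xi\|). \tag{20}$$
Both $\|\bar h_k(xT_k)\|$ and $a(x)$ are at most $C\|\tilde x\|$. Using (4) and (8) again, we obtain
$$\|m\|\le CW,\qquad \|\dot m\|+\|\dot x\|\le C(W+\|\mu\|+\|\xi\|). \tag{21}$$

*Step 4: Interconnection.* Insert (15) and (21) into (20) and (16). For constants $C_1,C_2>0$ independent of $\varepsilon$ and $\delta$,
$$\begin{aligned}\dot W&\le-\lambda_0W+C_1(\sqrt\varepsilon W+U+\|\nu\|),\\ \varepsilon\dot U&\le-c_0U+C_2(\sqrt\varepsilon+\delta)(W+U)+C_2\|\nu\|/\sqrt\varepsilon.\end{aligned}$$
The function $\mathcal L=W+(4C_1/c_0)\varepsilon U$ thus satisfies
$$\dot{\mathcal L}\le-\lambda_0W-3C_1U+C_3(\sqrt\varepsilon+\delta)(W+U)+C_3\|\nu\|/\sqrt\varepsilon,$$
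with $C_3$ also independent of $\varepsilon$ and $\delta$. Fix $\varepsilon,\delta$ such that $C_3(\sqrt\varepsilon+\delta)\le\min\{\lambda_0/2,C_1\}$. Then, for some $\lambda>0$,
$$\dot{\mathcal L}\le-\lambda\mathcal L+C\|\nu\|. \tag{22}$$

*Step 5: Original coordinates.* The definitions in Step 1 give $\mathcal L\le C\|\tilde z\|$. Conversely, (21) and (15) bound $m$ and $s$ by $C\mathcal L$. Moreover,
$$\|\tilde p\|\le\|\tilde x\|+\|s\|,\qquad \|\hat V_{ij}\|\le\|\tilde V_{ij}\|+\sqrt3\|m_j\|,\qquad R_ic_{ij}-q_{ij}=\sqrt\varepsilon\,\tilde c_{ij}+\tilde x_{ij}.$$
Thus $\|\tilde z\|\le C\mathcal L$. Integrating (22) gives the second inequality of i). The first holds because $p-\tilde p\in\mathcal T$.

By (6), (15) and (21), $\|\dot p\|=\|u\|\le C(\|\tilde z\|+\|\nu\|)$. The controller states are bounded and $p$ grows at most linearly, so the solution exists for all time. If $\nu=0$, then $\dot p$ and $\tilde p$ decay exponentially, which proves ii).

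For iii), define
$$\varrho(p)=\Big(\sum_i\operatorname{dist}(pT_i,\mathcal M_i)^2\Big)^{1/2}. \tag{23}$$
This function is globally Lipschitz and vanishes on $\mathcal T$. The stated initialization gives $\|\tilde z(0)\|\le C\|\tilde p(0)\|$ and $a(p(0))=\varrho(p(0))$. Lemma 1 then gives $\|\tilde z(0)\|\le C\operatorname{dist}(p(0),\mathcal T)$, and iii) follows from i). ∎

### D. Proof of Theorem 2

Sufficiency follows from items i) and ii) of Theorem 1.

Suppose that a robust global stabilizer exists. Take $R_i=I_d$ for all $i$, $\nu=0$, and any solution. By (S1), this solution is bounded and $p(t)\to p^*=Qq+c\mathbf 1^\top$. The closed loop is autonomous and locally Lipschitz, so the $\omega$-limit set is nonempty and invariant. Hence there is a solution $(p^*,z^*(t))$ with constant positions. Along it, controller $i$ receives the constant input $QD_i$ and produces $u_i=0$.

Now let $p$ be arbitrary, and let $Q_iD_i$, with $Q_i\in SO(d)$, be a point of $\mathcal M_i$ nearest to $pT_i$. Choose the attitudes $R_i=Q_iQ^\top$. Choose constant measurement errors for agent $i$ equal to the columns of $QD_i-R_i^\top pT_i$. Then $\|\nu\|_\infty=\varrho(p)$, with $\varrho$ as in (23), and agent $i$ again measures $QD_i$. Therefore $(p,z^*(t))$ is a solution, and (S2) gives
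$$\operatorname{dist}(p,\mathcal T)\le\gamma_0\varrho(p)\quad\text{for all }p. \tag{24}$$

Condition (V1) follows at once. For (V2), suppose that $XT_i=\Omega_iD_i$ with $\Omega_i\in\mathfrak{so}(d)$. Comparison with $\exp(t\Omega_i)D_i$ gives $\varrho(q+tX)=O(t^2)$. By (24), $\operatorname{dist}(q+tX,\mathcal T)=O(t^2)$.

The set $\mathcal T$ is a closed embedded submanifold, being the product of the compact orbit $SO(d)qJ$ and the space of translations. Hence $X$ is tangent to $\mathcal T$ at $q$. This means that $X=\Omega q+c\mathbf 1^\top$ with $\Omega\in\mathfrak{so}(d)$. ∎

### E. Proof of Lemma 3

We treat each row of $p$ separately. Suppose that numbers $f_i$ and vectors $g_i$ satisfy
$$f_j-f_i=g_i^\top q_{ij}\quad\text{for all }i\text{ and }j\in\mathcal N_i. \tag{25}$$
We must show that $f_i$ is an affine function of $q_i$.

Adding (25) for $(i,j)$ and $(j,i)$ gives $(g_i-g_j)^\top q_{ij}=0$. Thus $g$ is a flex, and $g_i=\Omega q_i+c$ with $\Omega\in\mathfrak{so}(d)$. Put
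$$\ell_i=q_i-q_1,\qquad \varphi_i=f_i-f_1-g_1^\top\ell_i.$$
Since $g_i-g_1=\Omega\ell_i$, skew symmetry gives, on every edge,
$$\varphi_j-\varphi_i=(\Omega\ell_i)^\top q_{ij}=(\Omega\ell_j)^\top q_{ij}. \tag{26}$$

Fix $b\in\mathbb R^d$ and define
$$\psi_i=\varphi_i\,b-(b^\top\ell_i)\,\Omega\ell_i.$$
By (26), on every edge,
$$(\psi_j-\psi_i)^\top q_{ij}=(\varphi_j-\varphi_i)\big(b^\top q_{ij}-b^\top\ell_j+b^\top\ell_i\big)=0.$$
So $\psi$ is also a flex. Since $\psi_1=0$, infinitesimal rigidity gives $\psi_i=S_b\ell_i$ with $S_b\in\mathfrak{so}(d)$.

Taking the inner product with $\ell_i$ yields $\varphi_i\,b^\top\ell_i=0$ for every $b$. Hence $\varphi_i=0$ whenever $\ell_i\ne0$. If $\ell_i=0$, then $\varphi_ib=\psi_i=0$ for every $b$, so again $\varphi_i=0$. Therefore $f_i=f_1+g_1^\top(q_i-q_1)$ for all $i$. ∎

### F. Proof of Proposition 1

We first note that neighborhood affine rigidity, together with $\operatorname{rank}D_1=d$, implies view rigidity. Under the premise of (V1) or (V2), it gives $p=Aq+c\mathbf 1^\top$. Then $AD_1=pT_1$ lies in $SO(d)D_1$ or in $\mathfrak{so}(d)D_1$, respectively. By the rank condition, $A$ lies in $SO(d)$ or in $\mathfrak{so}(d)$.

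(a) By Lemma 3, only the rank needs checking. Suppose that $b\ne0$ is orthogonal to the columns of $D_1$. The family $g_1=b$, $g_j=0$ for $j\ne1$, is a flex, so $g_j=\Omega q_j+c$ for all $j$. The points $q_j$, $j\ne1$, have an affine span of dimension at least $d-1$, so $\operatorname{rank}\Omega\le1$. A skew-symmetric matrix has even rank. Hence $\Omega=0$, $c=0$ and $b=0$, a contradiction.

(b) Gortler, Gotsman, Liu and Thurston [19] proved that every generic framework in $\mathbb R^d$ of a $(d+1)$-vertex-connected graph is neighborhood affinely rigid. Agent 1 has at least $d$ neighbors, so genericity gives $\operatorname{rank}D_1=d$.

(c) Suppose that $pT_i=A_iD_i$, with all $A_i$ in $SO(2)$ or all in $\mathfrak{so}(2)$. On an edge, $A_iq_{ij}=p_j-p_i=A_jq_{ij}$. An element of either set is determined by its value on one nonzero vector, so $A_i=A_j$. By connectivity, all $A_i$ equal one matrix $A$, and $p_i-Aq_i$ does not depend on $i$.

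(d) Under the premise of (V1), the view of agent 1 shows that, after a rigid motion, $p_j=q_j$ for $j=1,2,4$. The other views give $\|p_3-q_j\|=\|q_3-q_j\|$ for these three non-collinear points. Hence $p_3=q_3$.

Under the premise of (V2), subtract a term $\Omega q+c\mathbf 1^\top$ so that $p_1=p_2=p_4=0$. The other views give $p_3^\top(q_3-q_j)=0$ for $j=1,2,4$. These vectors span $\mathbb R^2$, so $p_3=0$. ∎

### G. Proof of Theorem 3

Take $R_1=I_d$. Put $N_1=I$ and $N_k=I-D_k^+D_k$ for $k\ge2$. These are orthogonal projection matrices, and (11) gives $r_k(pT_k)=\tilde pT_kN_k$. The field $F(p)=-\sum_kr_k(pT_k)T_k^\top$ is linear in $\tilde p$, and
$$\langle\tilde p,F(p)\rangle=-\sum_k\|\tilde pT_kN_k\|^2.$$

If this sum vanishes, then $\tilde pT_1=0$ and $\tilde pT_k\in\mathbb R^{d\times d}D_k$ for all $k$. Lemma 3 gives $\tilde p=Aq+c\mathbf 1^\top$ with $AD_1=0$. By Appendix F(a), $\operatorname{rank}D_1=d$, so $A=0$ and $\tilde p=\tilde pJ=0$. The quadratic form is therefore negative definite in $\tilde p$, and (10) holds.

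Define $x,\mu,\xi$ as in Appendix C, and let $m$ collect all the registers $L_i^k$. Since $\|V_j\|=\|L_j^j\|$ and the frequencies in $\Lambda_j$ are distinct and positive, the derivations of (15) and (16) are unchanged, with $\delta=0$. The decoding bound (8) is replaced by the identity
$$R_i\operatorname{Re}\big(\hat V_{ij}\exp(-\iota\theta\Lambda_j)\big)-R_jL_j^j=\operatorname{Re}\big(\tilde V_{ij}\exp(-\iota\theta\Lambda_j)\big).$$

Set $\tilde L_i^k=R_iL_i^k-r_k(xT_k)$, and note that $R_kr_k(R_k^\top Z)=r_k(Z)$ for all $k$. Up to terms of norm at most $C(\|\mu\|+\|\xi\|+\|\dot x\|)$, we have $\dot{\tilde L}_i^i=-\tilde L_i^i$ and $\dot{\tilde L}_i^j=-\tilde L_i^j+\tilde L_j^j$. Listing the $\tilde L_i^i$ first and forming $B$ as before gives (18).

Since $\mathcal G$ is undirected, $T_k^\top e_i=0$ unless $k\in\mathcal N_i\cup\{i\}$. Thus (12) gives (19) and (21). The estimates (20) and (22) follow as before, and Step 5 of Appendix C yields items i) and ii). ∎
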